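\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Kesten's liminf law for the local time\\ of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract.}}

\medskip\noindent
We determine how small the maximal local time of fractional Brownian motion can be. For Brownian motion this was done by Kesten, and the constant was found by Cs\'aki and F\"oldes. For every other Hurst index $H$ we obtain, on the line, the logarithmic lower tail and the liminf law of the iterated logarithm, with exact constants. When $H>1/2$ the law contains a triple logarithm, which is caused by entropic repulsion. When $H<1/2$ there is no repulsion, and the optimal paths are not monotone. We also find the correct normalisation in every higher dimension in which local times exist.

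\section{Introduction}

This paper is about how thinly a fractional Brownian path can spread its time over space. Let $X$ be a fractional Brownian motion in $\R^d$ with Hurst index $H$, where $Hd<1$, and let $L^*(t)$ be the maximum over all sites of its local time at time $t$. Write $\log_2t=\log|\log t|$ and $\log_3t=\log\log_2t$. For linear Brownian motion,
\begin{equation}\label{kesten}
\liminf_{t\to\infty}\frac{\sqrt{2\log_2t}}{\sqrt t}\,L^*(t)=2j_0\quad\text{a.s.},
\end{equation}
where $j_0$ is the first positive zero of the Bessel function $J_0$. Kesten \cite{kesten} found the normalisation in 1965, and Cs\'aki and F\"oldes \cite{cf} found the constant in 1986. The Brownian theory rests on the Markov property. To our knowledge even the normalisation has remained unknown for every $H\ne1/2$.

There is a natural guess when $d=1$. A path with small local time has a large range, and the range has Gaussian tails for every $H$. One might therefore expect (\ref{kesten}) to hold in general, with $t^{1-H}$ in place of $\sqrt t$ and another constant. We show that this is true for $H<1/2$ and false for $H>1/2$.

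\begin{theorem}\label{T:lil}
The following hold almost surely, both as $t\to\infty$ and as $t\to0$.
\begin{enumerate}
\item[(a)] If $d=1$ and $H>1/2$, then
\[
\liminf\frac{\sqrt{2\log_2t}}{t^{1-H}(\log_3t)^{H+1/2}}\,L^*(t)
=a_H:=\Big(\frac H\Theta\Big)^H\Big(\frac{2H-1}{(2H+1)(1-H)}\Big)^{H+1/2}.
\]
\item[(b)] If $d=1$ and $H<1/2$, then $\liminf t^{H-1}\sqrt{2\log_2t}\;L^*(t)=m_H$.
\item[(c)] If $d\ge2$ and $Hd<1$, then $\liminf(t^{-1}\log_2t)^{1-Hd}L^*(t)$ is a nonrandom number in $(0,\infty)$.
\end{enumerate}
\end{theorem}

Here $\Theta$ is the constant which governs the \emph{upper} tail of the local time at one point, and $m_H\in[1,\infty)$ is the value of a variational problem. Both are defined in the next section. Theorem \ref{T:lil} is deduced from estimates on the probability that the local time stays below $1$ for a long time (Theorem \ref{T:tail}). We also describe the path on this event (Theorem \ref{T:path}).

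The triple logarithm comes from entropic repulsion. When $H>1/2$, keeping up a drift for a time $T$ costs much less than $T$ on the logarithmic scale, whereas controlling the fluctuations of the local time one by one has a cost of order $T$. So the path prefers to run far faster than the constraint requires, until dangerous fluctuations have become rare. When $H<1/2$ the two costs are in the opposite order, and the path does no more than it must.

In place of the Markov property we split $X$ into a smooth process and a process with a finite range of dependence. Given the smooth part, violations of the constraint at distant times are independent. The other main ingredient is a sharp estimate on the chance of a single violation at high speed (Proposition \ref{P:drift}), which we prove by the method of moments.

\section{Statement of the results}

The coordinates of $X$ are independent centred Gaussian processes which vanish at $0$ and whose increments have variance $|t-s|^{2H}$. We always assume $Hd<1$ and $H\neq1/2$. For a continuous path $\omega$ and a compact interval $I$, let
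\[
M(I,\omega)=\sup_U\frac{|\{t\in I:\omega(t)\in U\}|}{|U|},
\]
where $U$ runs over open balls and $|\cdot|$ is Lebesgue measure. This is the essential supremum of the occupation density, and is infinite if there is no density. It is lower semicontinuous in $\omega$ for the uniform norm, and does not change when a constant is added to $\omega$. Thus $L^*(t)=M([0,t],X)$. Let
\[
\cE_T=\{L^*(T)\le1\},\qquad\text{so that by scaling}\qquad
\P(\cE_T)=\P\big(L^*(1)\le T^{-(1-Hd)}\big).
\]

Our constants refer to $d=1$. Let $\|\cdot\|$ be the Cameron--Martin norm of $X$ on $[0,1]$, and let $\id(t)=t$. Then $\|\id\|^2=1/\lambda$, where
\[
\lambda=\frac{2H\,\Gamma(3-2H)\,\Gamma(H+1/2)}{\Gamma(3/2-H)}
\]
(see \cite{nvv}). Set
\[
\cK=\{f\in C[0,1]:f(0)=0,\ M([0,1],f)\le1\},\qquad m_H=\min_{f\in\cK}\|f\|.
\]
The minimum exists because $\cK$ is closed and contains $\id$, and Cameron--Martin balls are compact. Chen, Li, Rosi\'nski and Shao \cite{clrs} proved that the local time $L(1,0)$ at the origin at time $1$ satisfies
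\begin{equation}\label{Theta}
-\log\P(L(1,0)\ge a)\sim\Theta a^{1/H}\qquad(a\to\infty)
\end{equation}
for some $\Theta=\Theta(H)\in(0,\infty)$. For $H>1/2$ we put
\[
b_H=\Big(\frac H\Theta\Big)^H\Big(\frac{4H-2}{2H+1}\Big)^{H+1/2},
\qquad v_T=\sqrt\lambda\;b_H(\log T)^{H+1/2}.
\]

\begin{theorem}\label{T:tail}
As $T\to\infty$:
\begin{enumerate}
\item[(a)] if $d=1$ and $H>1/2$, then $-\log\P(\cE_T)\sim\frac12b_H^2\,T^{2-2H}(\log T)^{2H+1}$;
\item[(b)] if $d=1$ and $H<1/2$, then $-\log\P(\cE_T)\sim\frac12m_H^2\,T^{2-2H}$;
\item[(c)] if $d\ge2$, then $cT\le-\log\P(\cE_T)\le CT$ for some $0<c\le C<\infty$.
\end{enumerate}
\end{theorem}

Thus $-\log\P(L^*(1)\le\eps)$ is of order $\eps^{-2}(\log1/\eps)^{2H+1}$, $\eps^{-2}$ and $\eps^{-1/(1-Hd)}$ in the three cases.

\begin{theorem}\label{T:path}
Let $d=1$. The following limits hold in probability under $\P(\cdot\,|\,\cE_T)$.
\begin{enumerate}
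\item[(a)] If $H>1/2$, then
$\displaystyle\min_{\pm}\ \sup_{0\le s\le1}\Big|\frac{X(Ts)}{v_TT}\pm s\Big|\to0$.
\item[(b)] If $H<1/2$, the uniform distance from $(X(Ts)/T)_{0\le s\le1}$ to the set of minimisers $\{f\in\cK:\|f\|=m_H\}$ tends to $0$. Every minimiser has a range of length exactly $1$, and none is monotone. Moreover $1\le m_H<\lambda^{-1/2}$.
\end{enumerate}
\end{theorem}

The value of $v_T$ has a simple explanation. At speed $v$, the constraint is violated at a rate $p(v)$ with $-\log p(v)$ of order $v^{2/(2H+1)}$. Suppressing all violations costs about $Tp(v)$, and the drift costs $v^2T^{2-2H}/(2\lambda)$. The sum is smallest when $p(v)=T^{1-2H+o(1)}$, that is, when $v\sim v_T$.

Our last result concerns the smallest increments of the local time. For large $x$ let
\begin{equation}\label{gauge}
\chi(x)=\frac{a_H(\log x)^{H+1/2}}{\sqrt{2x}},\qquad
\chi(x)=\frac{m_H}{\sqrt{2x}},\qquad
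\chi(x)=x^{-(1-Hd)}
\end{equation}
in cases (a), (b) and (c) respectively.

\begin{theorem}\label{T:mod}
If $d=1$ then, almost surely,
\[
\lim_{h\to0}\ \inf_{0\le t\le1}\frac{M([t,t+h],X)}{h^{1-H}\chi(\log1/h)}=1 .
\]
\end{theorem}

\begin{rmk}
We have no closed form for $m_H$ or $\Theta$; explicit bounds on $\Theta$ are given in \cite{clrs}. For $d\ge2$ we do not identify the constant in Theorem \ref{T:lil}, nor do we prove that $T^{-1}\log\P(\cE_T)$ converges.
\end{rmk}

\section{Related work}

\subsection{Markov processes}

Besides (\ref{kesten}), the paper \cite{cf} treats the small increments of Brownian local time. Griffin \cite{griffin} extended Kesten's law to symmetric stable processes. Benjamini and Berestycki \cite{bb} conditioned Brownian motion to have local time at most $1$ until it hits a distant level. They showed that the fluctuations of the local time push the speed up from $1$ to $4.586\ldots$. This is the repulsion mechanism at work in Section \ref{S:super}. By Theorem \ref{T:path}, it stretches the path by an unbounded factor when $H>1/2$, and not at all when $H<1/2$.

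\subsection{Local times of Gaussian processes}

Regularity of local times under local nondeterminism goes back to Berman \cite{berman} and Pitt \cite{pitt}. Large values of the local time are well understood: see Xiao \cite{xiao} and \cite{clrs}. The lower tail at a single point is polynomial and is a persistence problem; see M\"onch \cite{monch}. For small values of $L^*$, the only earlier bounds that we know come from dividing $t$ by the size of the range. On the line this shows that $\liminf t^{H-1}\sqrt{2\log_2t}\,L^*(t)\ge1$, and leaves open whether the liminf is finite. Chen, Kuzgun, Mueller and Xia \cite{ckmx} studied a soft quadratic penalty on the occupation measure. Their lower bound on the partition function uses a linear drift, as does our lower bound in Section \ref{S:super}.

\subsection{Gaussian fields above a hard wall}

Asymptotics of the form ``capacity times squared height'' were obtained for the lattice free field by Bolthausen, Deuschel and Zeitouni \cite{bdz}, and for general strongly correlated fields by Feldheim, Feldheim and Muirhead \cite{ffm}. Section \ref{S:super} follows the scheme of such arguments, with velocity in the role of height. The wall is replaced here by a constraint which is neither convex nor monotone, and whose violations have non-Gaussian tails. White noise decompositions into a finite range part and a smooth part are a known tool; see for instance Muirhead and Severo \cite{ms}. The correlation bound in Lemma \ref{L:mix} is of the kind proved by Norros and Saksman \cite{ns}.

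\section{Splitting the path into two scales}

The letters $c,C$ denote positive constants which may change from line to line. They may depend on $H$, $d$ and on auxiliary parameters that have been fixed. We use Anderson's inequality and the following known facts; for (F1)--(F3) see \cite{bogachev}.

\begin{enumerate}
\item[(F1)] Let $G$ be a centred Gaussian process with Cameron--Martin norm $\|\cdot\|_G$. The Cameron--Martin formula and H\"older's inequality give, for $q>1$,
\[
\P(G+h\in A)\le\P(G\in A)^{1-1/q}\exp\big(\tfrac12(q-1)\|h\|_G^2\big).
\]
By translating $A$, the same holds with the two probabilities exchanged.

\item[(F2)] The supremum of a bounded centred Gaussian family with variances at most $\sigma^2$ exceeds its mean by $a$ with probability at most $e^{-a^2/(2\sigma^2)}$. In particular, if $G$ is a real centred stationary Gaussian process whose covariance has $L^1$ norm at most $C$, then
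\begin{equation}\label{L2}
\P\Big(\|G\|_{L^2[0,T]}>\big(\sqrt{\Var G(0)}+a\big)\sqrt T\Big)\le e^{-a^2T/(2C)} .
\end{equation}

\item[(F3)] For closed $A\subset C[0,1]$, $\limsup_{\eps\to0}\eps^2\log\P(\eps X\in A)\le-\frac12\inf_{f\in A}\|f\|^2$.

\item[(F4)] For $0<a\le T^H$, $\P(\sup_{[0,T]}|X|\le a)\ge\exp(-CTa^{-1/H})$; see \cite{mr}.

\item[(F5)] Let $d=1$. There is a positive multiple $w$ of $(t(1-t))^{1/2-H}$ such that $\xi=\int_0^1w\,dX$ satisfies $\Cov(\xi,X(t))=t$ on $[0,1]$ and $\Var\xi=\int_0^1w=1/\lambda$; see \cite{nvv}. By scaling, the squared Cameron--Martin norm of $\id$ on $[0,T]$ is $T^{2-2H}/\lambda$.

\item[(F6)] For $H<1/2$, the spectral representation of $X$ shows that the squared Cameron--Martin norm of $f$ on $[0,T]$, where $f(0)=0$, is a fixed multiple of
\[
\min_F\iint_{\R^2}\frac{|F(t)-F(s)|^2}{|t-s|^{2+2H}}\,ds\,dt ,
\]
the minimum being over continuous extensions $F$ of $f$ to $\R$.

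\item[(F7)] (Lov\'asz local lemma \cite{as}.) Suppose that each of $n$ events has probability at most $p$ and is independent of the family formed by all but $D$ of the others. If $ep(D+1)\le1$, then with probability at least $(1-ep)^n$ none of them occurs.
\end{enumerate}

\begin{lemma}\label{L:split}
For each $\tau>0$ one can write $X=Y_\tau+Z_\tau-Z_\tau(0)$, where $Y_\tau$ and $Z_\tau$ are independent centred Gaussian processes with i.i.d.\ coordinates, $(Y_\tau,Z_\tau)$ has the law of $\tau^H(Y_1,Z_1)(\cdot/\tau)$, and each coordinate has the following properties.
\begin{enumerate}
\item[(i)] $Z_\tau$ is continuous and stationary, and its restrictions to sets at distance at least $\tau$ are independent. For $g\le\tau$, $\Var(Z_\tau(t)\,|\,Z_\tau(s),s\le t-g)\ge cg^{2H}$.
\item[(ii)] For $\tau\ge1$, the spectral density of $Z_\tau$ is at least $c(1+|\zeta|)^{-1-2H}$.
\item[(iii)] $Y_\tau$ is smooth. For $j\ge1$ its $j$th derivative is stationary, with variance $c_j\tau^{2H-2j}$. For $|t|>\tau$,
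\[
\Cov(Y_\tau'(0),Y_\tau'(t))=J(t):=H(2H-1)|t|^{2H-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $d=1$. Let $\psi\ge0$ be a nonzero smooth function supported in $(0,1)$, and let $\mathcal W$ be white noise on $\R\times(0,\infty)$. The process
\[
X(t)=\iint r^{H-1}\Big[\psi\Big(\frac{t-u}r\Big)-\psi\Big(\frac{-u}r\Big)\Big]\mathcal W(du,dr)
\]
has stationary increments and variance $\int_0^\infty r^{2H-1}\|\psi(\cdot+t/r)-\psi\|_2^2\,dr=c|t|^{2H}$. Normalise $\psi$ so that $c=1$. Let $Y_\tau$ be the contribution of $r>\tau$, and let
\[
Z_\tau(t)=\iint_{r\le\tau}r^{H-1}\psi\Big(\frac{t-u}r\Big)\mathcal W(du,dr).
\]
The integrand vanishes unless $t-r<u<t$. This gives the range of dependence. It also shows that the contribution of $r\le g$ to $Z_\tau(t)$, which has variance $cg^{2H}$, is independent of the remaining contribution and of $(Z_\tau(s))_{s\le t-g}$. The spectral density is $c\int_0^\tau r^{2H}|\hat\psi(r\zeta)|^2dr$, and (ii) follows from $\hat\psi(0)\ne0$. The derivatives of $Y_\tau$ are found by differentiating under the integral. Finally, $\Var Y_\tau(t)-|t|^{2H}$ is constant for $|t|>\tau$, and differentiating twice gives the covariance of $Y_\tau'$.
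\end{proof}

On a bounded interval, the smooth part can be changed at little cost. For a smooth function $h$ let
\[
N(h)=\|h'\|_{L^2[0,2]}+\|h''\|_{L^2[0,2]} .
\]
By (iii), $\E N(Y_\tau)^2\le C\tau^{2H-2}$ for $\tau\ge1$.

\begin{lemma}\label{L:CM}
Let $h(0)=0$, and let $G$ be $X$ or $Z_\tau$ with $\tau\ge1$, restricted to $[0,2]$. Then $\|h\|_G\le CN(h)$, where $C$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
Again take $d=1$. We must show that $u(h)^2\le CN(h)^2\Var u(G)$ for every finite combination $u=\sum a_j\delta_{t_j}$ with $t_j\in[0,2]$. Extend $h$ to a function with norm at most $CN(h)$ in the Sobolev space $W^{2,2}(\R)$. By Cauchy--Schwarz and (ii),
\[
u(h)^2\le CN(h)^2\int|\hat u(\zeta)|^2(1+|\zeta|)^{-4}d\zeta\le CN(h)^2\Var u(Z_\tau).
\]
If $G=X$, we may adjust the coefficient of $\delta_0$ so that $\sum a_j=0$. Then $\Var u(Z_1)\le\Var u(X)$.
\end{proof}

We also recall the moving average representation of $X$ in terms of a two-sided Brownian motion $W$ (see \cite[Section 1]{clrs}). It implies that, given $W$ up to time $t_0$, the path $X|_{[0,t_0]}$ is determined, and $X(t_0+\cdot)-X(t_0)$ is a known function plus a copy of the Riemann--Liouville process
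\begin{equation}\label{RL}
R(t)=c_H\int_0^t(t-s)^{H-1/2}dW(s).
\end{equation}
Here $c_H$ is the normalising constant of the representation. The next lemma is classical, and what matters for us is its uniformity in the drift.

\begin{lemma}\label{L:reg}
Let $G$ be $X$ or $Z_1$, let $I\subset[0,2]$, and let $\varphi:I\to\R^d$ be continuous and nonrandom. Then $G+\varphi$ has a continuous occupation density $\ell$ on $I$, and
\begin{equation}\label{moments}
\E\,\ell(x)^n=n!\int_{t_1<\dots<t_n,\ t_j\in I}
p_{t_1,\dots,t_n}\big(x-\varphi(t_1),\dots,x-\varphi(t_n)\big)\,dt,
\end{equation}
where $p_{t_1,\dots,t_n}$ is the density of $(G(t_j))_{j\le n}$. There is $\gamma>0$ such that every moment of the $C^\gamma$ norm of $\ell$ on a unit cube is bounded, uniformly in $I$, $\varphi$ and the cube.
\end{lemma}

\begin{proof}
By (i) or (\ref{RL}), each coordinate of $G(t_j)$ has conditional variance at least $c(t_j-t_{j-1})^{2H}$ given $G(t_1),\dots,G(t_{j-1})$, where $t_0=0$. So $G$ is locally nondeterministic, and consequently (\cite{berman,pitt}, \cite[Sections 25--26]{gh}), for $H(d+2\gamma')<1$ and all $n$,
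\[
\int_{[0,2]^n}\int_{\R^{dn}}\prod_j(1+|\zeta_j|)^{\gamma'}
\exp\Big(-\tfrac12\Var\sum_j\zeta_j\cdot G(t_j)\Big)d\zeta\,dt<\infty .
\]
Fix such a $\gamma'\in(0,1)$. For even $n$, Fourier inversion bounds $\E\ell(x)^n$ and $\E|\ell(x)-\ell(y)|^n/|x-y|^{n\gamma'}$ by a multiple of this integral. The drift only contributes a factor of modulus one to the characteristic function, so it does not affect these bounds. Kolmogorov's criterion gives the claim for $\gamma<\gamma'$. Formula (\ref{moments}) follows by mollifying $\ell$, since $p_{t_1,\dots,t_n}\le C^n\prod_j(t_j-t_{j-1})^{-Hd}$ and this bound is integrable.
\end{proof}

\section{Large local times at high speed}

In this section and the next, $d=1$ and $H>1/2$. Let
\[
p(v)=\P\big(M([0,2],X+v\,\id)>1\big),\qquad
\theta=\frac2{2H+1},\qquad\kappa=\sqrt\lambda\Big(\frac H\Theta\Big)^H.
\]

\begin{prop}\label{P:drift}
As $v\to\infty$, $-\log p(v)\sim(H+\frac12)(v/\kappa)^\theta$.
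\end{prop}

We start with some notation for the moments. Given gaps $g=(g_1,\dots,g_k)\in(0,\infty)^k$, let $\Delta_1,\dots,\Delta_k$ be the increments of $X$ over consecutive intervals of these lengths, starting at $0$. Let $\Sigma$ be their covariance matrix, and put
\[
D(g)=\det(2\pi\Sigma)^{-1/2},\qquad
Q(g)=g^{\mathsf T}\Sigma^{-1}g=\sup_{a\neq0}\frac{(\sum a_ig_i)^2}{\Var\sum a_i\Delta_i}.
\]
The density of $(\Delta_i)$ at the point $-vg$ is $D(g)e^{-v^2Q(g)/2}$. Taking all $a_i=1$ shows that
\begin{equation}\label{Qcrude}
Q(g)\ge\Big(\sum g_i\Big)^{2-2H}.
\end{equation}
The next lemma improves the constant when the gaps are short. For $a\in L^2[0,1]$ write
\[
V(a)=\Var\int_0^1a\,dX=\int_0^1\!\!\int_0^1a(s)a(t)J(t-s)\,ds\,dt .
\]
This form is continuous on $L^2[0,1]$. Note that $w\in L^2[0,1]$ and $V(w)=\int w=1/\lambda$.

\begin{lemma}\label{L:Q}
Let $\delta>0$ and $S\ge1$. If $\eta$ is small enough, then for all $k$ and all $g$ with $\sum g_i\le S$,
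\[
Q(g)\ge s^{2-2H}/\lambda-\delta,\qquad\text{where }s=\sum_{i:\,g_i\le\eta}g_i .
\]
\end{lemma}

\begin{proof}
If $s<\sqrt\eta$ the right side is negative for small $\eta$, so assume $s\ge\sqrt\eta$. Let $\tilde w=w\wedge K$, which is continuous on $[0,1]$. Take $a_i=0$ when $g_i>\eta$. Lay the other gaps side by side in their original order, so that they fill $[0,s]$. If the $i$th gap then starts at $x$, take $a_i=\tilde w(x/s)$. After rescaling to $[0,1]$ these weights form a step function $\hat w$ with mesh at most $\sqrt\eta$, and $\sum a_ig_i=s\int\hat w$.

The weights are nonnegative and $J$ decreases on $(0,\infty)$. Hence closing up the long gaps can only increase the variance, and $\Var\sum a_i\Delta_i\le s^{2H}V(\hat w)$. Thus $Q(g)\ge s^{2-2H}(\int\hat w)^2/V(\hat w)$. As $\eta\to0$ and then $K\to\infty$, the last ratio tends to $1/\lambda$, uniformly in $g$.
\end{proof}

Define $D^R(g)$ like $D(g)$, with $R$ in place of $X$. By \cite[Theorem 2.2]{clrs}, the local time $\ell^R$ of $R$ at the origin at time $1$ satisfies (\ref{Theta}) with the same constant $\Theta$. By \cite[Proposition 3.1]{clrs} and scaling,
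\begin{equation}\label{mu}
\int_{g_1+\dots+g_n\le s}D^R(g)\,dg=\mu_ns^{(1-H)n},\qquad\mu_n=\frac{\E(\ell^R)^n}{n!}.
\end{equation}
Integrating the tail gives $(\E(\ell^R)^n)^{1/n}\sim(nH/(e\Theta))^H$, and therefore
\begin{equation}\label{beta}
\mu_n^{1/n}\sim\beta n^{H-1},\qquad\beta=e^{1-H}(H/\Theta)^H.
\end{equation}
If $g$ is cut into consecutive blocks $g^{(1)},g^{(2)},\dots$, then
\begin{equation}\label{blocks}
D(g)\le\prod_jD^R(g^{(j)}).
\end{equation}
Indeed, $\det\Sigma$ is the product of the determinants of the conditional covariance matrices of each block given the earlier ones. Conditioning further on $W$ up to the start of the block reduces this matrix to the one for $R$.

\begin{lemma}\label{L:int}
Let $I_k=\int_{(0,\infty)^k}D(g)e^{-kQ(g)/2}dg$. Then $\limsup_{k\to\infty}k^{1-H}I_k^{1/k}\le\beta\sqrt{\lambda/e}$.
\end{lemma}

\begin{proof}
For an integer $S$, (\ref{Qcrude}), (\ref{mu}) and (\ref{blocks}) show that the region $\sum g_i>S$ contributes at most
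\[
\mu_k\Big(\sum_{n\ge S}(n+1)^{1-H}e^{-n^{2-2H}/2}\Big)^k .
\]
Fix $S$ so that the sum is less than $\sqrt{\lambda/e}$. By (\ref{beta}), it remains to treat $\sum g_i\le S$.

Fix $\delta>0$ and then a small $\eta$. Call a gap long if it exceeds $\eta$. There are at most $S/\eta$ long gaps, and they cut the others into at most $S/\eta+1$ nonempty runs. Let $k_j$ be the number of gaps in the $j$th run, and let $s_j$ be its total length, rounded up to a multiple of $\eta^2$. Partition the region according to the indices of the long gaps and the values $s_j$. There are at most $k^C$ parts.

Put $k'=\sum k_j\ge k-S/\eta$ and $\bar s=\sum s_j$. The total rounding error is at most $S\eta+\eta^2$. So for small $\eta$ and large $k$ we have $\eta^2\le\bar s\le S+1$, and Lemma \ref{L:Q} gives $Q\ge\bar s^{\,2-2H}/\lambda-2\delta$. Apply (\ref{blocks}) with each run and each long gap as a block. By (\ref{mu}), one part contributes at most
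\[
C\exp\Big(\delta k-\frac{k\bar s^{\,2-2H}}{2\lambda}\Big)\prod_j\mu_{k_j}s_j^{(1-H)k_j}.
\]
Now $\mu_n\le C(e^\delta\beta n^{H-1})^n$ for all $n$, and $\prod_j(s_j/k_j)^{k_j}\le(\bar s/k')^{k'}$ by concavity of the logarithm. As $k-k'$ is bounded, the contribution is at most
\[
k^C\Big(e^{2\delta}\beta k^{H-1}\,ue^{-u^2/(2\lambda)}\Big)^k,\qquad u=\bar s^{\,1-H}.
\]
The maximum of $ue^{-u^2/(2\lambda)}$ is $\sqrt{\lambda/e}$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:drift}]
Let $k=\lfloor(v/\kappa)^\theta\rfloor$, so that $v\sim\kappa k^{H+1/2}$.

\medskip\noindent Step 1: lower bound. Define $t$ by $t^{1-H}=\sqrt{\lambda k}/v$, so that $t\to0$. The set of paths $\{M([0,t],\cdot)>1\}$ is symmetric. For a symmetric set, the Cameron--Martin formula and Jensen's inequality show that a shift by $h$ multiplies the probability by at least $e^{-\|h\|_X^2/2}$. Hence, by (F5) and (\ref{Theta}),
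\[
p(v)\ge e^{-v^2t^{2-2H}/(2\lambda)}\,\P\big(L(1,0)>t^{H-1}\big)
=\exp\big(-k/2-Hk+o(k)\big).
\]

\noindent Step 2: upper bound. Let $\ell$ be the occupation density of $X+v\,\id$ on $[0,2]$, and fix $\delta>0$. The event $\sup_{[0,2]}|X|>v$ has probability at most $Ce^{-cv^2}$, which is less than $e^{-2k}$ for large $v$. Off this event $\ell$ vanishes outside $[-v,3v]$. Cover this interval by $O(v)$ unit intervals. By Lemma \ref{L:reg} and Markov's inequality with a fixed high moment, the probability that the $C^\gamma$ norm of $\ell$ exceeds $e^{\delta k}$ on one of them is also less than $e^{-2k}$ for large $v$.

If neither event occurs and $\max\ell>1$, then $\ell\ge e^{-\delta}$ on an interval of length $ce^{-\delta k/\gamma}$. Therefore
\[
p(v)\le2e^{-2k}+Ce^{(1+1/\gamma)\delta k}\,\E\int_\R\ell(x)^{k+1}dx .
\]
Integrate (\ref{moments}) over $x$, which leaves the density of the $k$ increments. Since $D$ and $Q$ are homogeneous of degrees $-kH$ and $2-2H$,
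\[
\E\int_\R\ell(x)^{k+1}dx\le2(k+1)!\int D(g)e^{-v^2Q(g)/2}dg
=2(k+1)!\Big(\frac{\sqrt k}v\Big)^kI_k .
\]
By Lemma \ref{L:int}, the $k$th root of the right side has upper limit at most
\[
\frac{\beta\sqrt{\lambda/e}}{e\kappa}=e^{-H-1/2}.
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\section{Superballistic behaviour}\label{S:super}

Throughout this section $v=v_T$ and $\Lambda=v^2T^{2-2H}$. Theorem \ref{T:tail}(a) is the statement that $-\log\P(\cE_T)\sim\Lambda/(2\lambda)$. By Proposition \ref{P:drift} and the definition of $v_T$,
\begin{equation}\label{pav}
p(av)=T^{-(2H-1)a^\theta+o(1)}\qquad\text{for fixed }a>0 .
\end{equation}
We use Lemma \ref{L:split} with $\tau=(\log T)^{1/(1-H)}$, and drop the subscript $\tau$. Since $\E N(Y)^2\le C(\log T)^{-2}$, (F2) gives
\begin{equation}\label{NY}
\P(N(Y)>1)\le e^{-c(\log T)^2}.
\end{equation}
We first check that freezing $Y$ does not change the exponent of a local event.

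\begin{lemma}\label{L:freeze}
Uniformly over smooth $h$ with $N(h)\le3$, and over Borel sets $A\subset C[0,2]$ invariant under the addition of constants,
\[
\P(Z+h\in A)+T^{-1}=T^{o(1)}\big(\P(X\in A)+T^{-1}\big).
\]
\end{lemma}

\begin{proof}
Let $\pi(h)=\P(Z+h\in A)$. Apply (F1) with $q=\sqrt{\log T}$, Lemma \ref{L:CM}, and the inequality $x^{1-1/q}\le T^{1/q}(x+T^{-1})$. For $N(h_1),N(h_2)\le3$ we obtain
\[
\pi(h_1)+T^{-1}\le e^{C\sqrt{\log T}}\big(\pi(h_2)+T^{-1}\big).
\]
Since $\P(X\in A)=\E\pi(Y)$, the claim follows from (\ref{NY}).
\end{proof}

\begin{lemma}\label{L:lower}
$\P(\cE_T)\ge\exp(-(1+o(1))\Lambda/(2\lambda))$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $u=(1+\delta)v$. For integers $0\le j\le T$, let $B_j$ be the event that $M([j,j+2],X+u\,\id)>1$ or that $X$ has oscillation at least $u/2$ on $[j,j+2]$. Suppose that no $B_j$ occurs. Then $X+u\,\id$ takes different values at any two times in $[0,T]$ which are more than $1$ apart. So almost every level is visited during at most two consecutive unit intervals, and $M([0,T],X+u\,\id)\le1$.

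We have $\P(B_j)\le p(u)+Ce^{-cu^2}$, and $u^2/\log T\to\infty$. By (\ref{NY}), with probability tending to $1$ we have $N(Y(j+\cdot))\le1$ for all $j\le T$. Condition on such a $Y$. By (\ref{pav}) and Lemma \ref{L:freeze}, each $B_j$ has conditional probability at most $T^{1-2H}$ for large $T$. It is conditionally independent of all but $O(\tau)$ of the others. Hence (F7) gives
\[
\P\big(M([0,T],X+u\,\id)\le1\big)\ge\tfrac12\exp(-CT^{2-2H})=e^{-o(\Lambda)} .
\]
By (F1) and (F5), $\P(\cE_T)\ge\exp(-q(1+\delta)^2\Lambda/(2\lambda)-o(\Lambda))$ for each fixed $q>1$. Let $q\to1$ and $\delta\to0$.
\end{proof}

For the converse, we show that the path cannot afford to be slower than $v$ for a positive fraction of the time. Define the rescaled velocity
\[
U(s)=Y'(Ts)/v,\qquad0\le s\le1 .
\]

\begin{lemma}\label{L:slow}
For each $\delta\in(0,1/3)$ there is $c>0$ such that, for large $T$,
\[
\P\big(\cE_T,\ |\{s:|U(s)|<1-2\delta\}|>3\delta\big)\le\exp(-T^{2-2H+c}).
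\]
\end{lemma}

\begin{proof}
Call an integer $0\le j\le T-2$ regular if $\|Y''\|_{L^2[j,j+2]}\le1$. Call it slow if it is regular and $|Y'(j)|\le(1-\delta)v$. The number of irregular $j$ is at most $2\|Y''\|_{L^2[0,T]}^2$. By Lemma \ref{L:split}, the variance of $Y''$ tends to $0$, and its covariance has $L^1$ norm $C\tau^{2H-3}$. So by (\ref{L2}) there are at most $\delta T$ irregular $j$, except with probability $e^{-cT}$.

If $j$ is regular and not slow, then $|Y'|\ge(1-\delta)v-1\ge(1-2\delta)v$ on $[j,j+1]$. It is therefore enough to bound $\P(\cE_T\,|\,Y)$ when at least $\delta T$ integers are slow.

For a slow $j$, the function $h_j(t)=Y(j+t)-Y(j)-tY'(j)$ has $N(h_j)\le3$. Up to an additive constant, $X(j+\cdot)=Z(j+\cdot)+h_j+Y'(j)\,\id$. The function $p$ is even, and it is bounded away from $0$ on compact sets by (F1). Thus Proposition \ref{P:drift} and Lemma \ref{L:freeze} give, uniformly over slow $j$,
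\[
\P\big(M([j,j+2],X)>1\,\big|\,Y\big)\ge T^{-(2H-1)(1-\delta)^\theta-o(1)} .
\]
We can select $\delta T/(\tau+3)$ slow integers at mutual distance at least $\tau+2$. The corresponding events are independent given $Y$, and none of them occurs on $\cE_T$. Hence
\[
\P(\cE_T\,|\,Y)\le\exp\big(-T^{1-(2H-1)(1-\delta)^\theta-o(1)}\big).
\]
This suffices, because $1-(2H-1)(1-\delta)^\theta>2-2H$.
\end{proof}

The next lemma gives the cost of a large velocity whose sign is not prescribed.

\begin{lemma}\label{L:cost}
Let $a,b>0$, and let $\mathcal S$ be a set of measurable functions $\sigma:[0,1]\to\{-1,1\}$ with $V(w\sigma)\le b/\lambda$. Then
\[
\P\Big(\sup_{\sigma\in\mathcal S}\int_0^1w\sigma U\ge\frac a\lambda\Big)
\le\exp\Big(-\Big(\frac{a^2}b-o(1)\Big)\frac\Lambda{2\lambda}\Big).
\]
In particular, $\P(\int_0^1w|U|\ge a/\lambda)\le\exp(-(a^2-o(1))\Lambda/(2\lambda))$.
\end{lemma}

\begin{proof}
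The mean of the supremum is at most $\E\int w|U|$, which tends to $0$. By Lemma \ref{L:split}(iii), the covariance of $Y'$ differs from $J$ by a function of $L^1$ norm at most $C\tau^{2H-1}$. Therefore
\[
\Var\int_0^1w\sigma U\le\Lambda^{-1}\Big(V(w\sigma)+C(\tau/T)^{2H-1}\|w\|_2^2\Big),
\]
and (F2) gives the first claim. Since $J>0$, every sign function satisfies $V(w\sigma)\le V(w)=1/\lambda$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:tail}(a) and \ref{T:path}(a)]
If $|U|\ge1-2\delta$ outside a set of measure $3\delta$, then
\[
\lambda\int_0^1w|U|\ge(1-2\delta)\big(1-\lambda\|w\|_2\sqrt{3\delta}\big).
\]
Apply Lemmas \ref{L:slow} and \ref{L:cost} and let $\delta\to0$. This gives $\P(\cE_T)\le\exp(-(1-o(1))\Lambda/(2\lambda))$. With Lemma \ref{L:lower}, Theorem \ref{T:tail}(a) follows.

Now condition on $\cE_T$. The same three lemmas show that $\int w(1-|U|)_+\to0$ in probability, and that for each $\delta>0$ we have $\int w|U|\le(1+\delta)\int w$ with probability tending to $1$. Since $w$ is bounded away from $0$, it follows that $|U|\to1$ in $L^1[0,1]$, in probability.

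Fix $\eta>0$, and let $\mathcal S$ consist of the sign functions which take each value on a set of measure at least $\eta$. For $\sigma\in\mathcal S$,
\[
V(w)-V(w\sigma)=4\iint_{\sigma(s)=1,\ \sigma(t)=-1}w(s)w(t)J(t-s)\,ds\,dt\ge c\eta^2 .
\]
So Lemma \ref{L:cost} applies with some $b<1$, and we may choose $a<1$ with $a^2>b$. Comparing with Lemma \ref{L:lower}, and recalling that $\int w|U|\to1/\lambda$, we see that the conditional probability that the sign of $U$ lies in $\mathcal S$ tends to $0$. Hence $\min_\pm\|U\pm1\|_1\to0$ in probability. Finally,
\[
\frac{X(Ts)}{vT}=\int_0^sU+\frac{Z(Ts)-Z(0)}{vT},
\]
and $\P(\sup_{[0,T]}|Z|>T)\le e^{-T}=o(\P(\cE_T))$ for large $T$, by (F2).
\end{proof}

\section{Hurst index below one half}

We begin with $d=1$ and $H<1/2$. The main point is that rapid stationary noise smooths the local time of an arbitrary path, without any assumption of regularity on that path.

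\begin{lemma}\label{L:flat}
Fix $b>0$ and $0<m<1$, and let $\tau=T^{-b}$. As $T\to\infty$,
\[
\P\big(M([0,T],\varphi+y+Z_\tau)\le1\big)\to1,
\]
uniformly over continuous $\varphi,y$ with $M([0,T],\varphi)\le m$, $|\varphi|\le T^2$ and $|y|\le\tau^{2H}$.
\end{lemma}

\begin{proof}
Let $\ell_j$ be the occupation density of $\varphi+y+Z_\tau$ on $[j\tau,(j+1)\tau]\cap[0,T]$, and let $\ell=\sum_j\ell_j$. Lemma \ref{L:reg} applies to each $\ell_j$ after scaling. Let $\phi$ be the density of $Z_\tau(t)$. It does not depend on $t$, and $\phi(0)=C\tau^{-H}$. Using the bound on the occupation density of $\varphi$,
\begin{align*}
\E\ell(x)=\int_0^T\phi(x-\varphi(t)-y(t))\,dt
&\le m\int_\R\sup_{|z|\le\tau^{2H}}\phi(u+z)\,du\\
&=m\big(1+2\tau^{2H}\phi(0)\big)=m+o(1).
\end{align*}
In (\ref{moments}), keep the density of the first point, and bound the later conditional densities using Lemma \ref{L:split}(i). This gives
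\[
\E\ell_j(x)^n\le n!\,(C\tau^{1-H})^{n-1}\,\E\ell_j(x).
\]
With $s=\tau^{-(1-H)/2}$, it follows that $\E e^{s\ell_j(x)}\le\exp((1+o(1))s\,\E\ell_j(x))$. The $\ell_j$ with even $j$ are independent, and so are those with odd $j$. By Cauchy--Schwarz, $\E e^{s\ell(x)/2}\le e^{(m+o(1))s/2}$. Hence, uniformly in $x$,
\begin{equation}\label{point}
\P\big(\ell(x)>(1+m)/2\big)\le e^{-cs},
\end{equation}
and $s$ is a positive power of $T$.

With probability tending to $1$, the path stays in $[-2T^2,2T^2]$. This interval is covered by polynomially many intervals of length $\tau^H$, and there are polynomially many indices $j$. So by Lemma \ref{L:reg} and Markov's inequality, with probability tending to $1$ the $\gamma$-H\"older constant of $\ell$ is at most $T^C$. It remains to apply (\ref{point}) at each point of a grid of mesh $T^{-(C+1)/\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tail}(b)]
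The process $X(T\cdot)/T$ has the law of $T^{H-1}X$, and $\cE_T$ is the event that it belongs to the closed set $\cK$. So the upper bound on $\P(\cE_T)$ follows from (F3).

For the lower bound, let $f$ be a minimiser and let $\varphi(t)=(1+\delta)Tf(t/T)$. Then $M([0,T],\varphi)\le1/(1+\delta)$, and the Cameron--Martin norm of $\varphi$ on $[0,T]$ is $(1+\delta)m_HT^{1-H}$. Take $\tau=T^{-b}$ with $b=(1-2H)/4$. By Anderson's inequality and (F4),
\[
\P\big(\sup_{[0,T]}|Y_\tau|\le\tau^{2H}\big)\ge\exp(-CT^{1+2b})=\exp(-o(T^{2-2H})).
\]
Conditioning on $Y_\tau$ and using Lemma \ref{L:flat}, we find that $\P(M([0,T],X+\varphi)\le1)\ge\exp(-o(T^{2-2H}))$. Remove the drift $\varphi$ by (F1), and let $q\to1$ and $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:path}(b)]
The paths in $\cK$ at distance at least $\eta>0$ from the minimisers form a closed set. By compactness, the infimum of $\|\cdot\|$ over this set exceeds $m_H$. The convergence therefore follows from (F3) and Theorem \ref{T:tail}(b).

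Let $f$ be a minimiser, and let $F$ be its optimal extension in (F6). The function $\Phi(x)=|\{t\in[0,1]:f(t)\le x\}|$ is $1$-Lipschitz. The occupation measure of $\Phi\circ f$ is uniform on $[0,1]$, so $\Phi\circ f-\Phi(0)\in\cK$. By (F6) and minimality, $|\Phi(F(t))-\Phi(F(s))|=|F(t)-F(s)|$ for all $s,t$. In particular $\max f-\min f=1$. Since $|f(t)-f(s)|\le\|f\|\,|t-s|^H$, this also gives $m_H\ge1$.

As $H<1/2$, the weight $w$ vanishes at $0$ and $1$, and $w'$ is integrable. Thus $\xi=-\int w'X$ in (F5), and $\langle h,\id\rangle=-\int w'h$ for every $h$ in the Cameron--Martin space. If such an $h$ lies in $\cK$ and is nondecreasing, then $h(t)-h(s)\ge t-s$ for $s<t$. Hence $\langle h,\id\rangle=\int w\,dh\ge\|\id\|^2$, and $\|h\|\ge\|\id\|$. The same follows for nonincreasing $h$ by symmetry. It is now enough to show that $\id$ is not a minimiser.

Let $f_\eta(t)=|2t-\eta|-\eta$ for $t\le\eta$, and $f_\eta(t)=t-\eta$ for $t\ge\eta$. Then $f_\eta\in\cK$. The difference $h_\eta=f_\eta-\id$ has slope $-3$ on $[0,\eta/2]$, slope $1$ on $[\eta/2,\eta]$, and slope $0$ afterwards. Extending it by constants in (F6) gives $\|h_\eta\|^2\le C\eta^{2-2H}$. On the other hand, as $\eta\to0$,
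\[
\langle h_\eta,\id\rangle=\int_0^\eta w-4\int_0^{\eta/2}w
\sim-c\,(2^{H+1/2}-1)\,\eta^{3/2-H}.
\]
Since $3/2-H<2-2H$, we have $\|f_\eta\|<\|\id\|=\lambda^{-1/2}$ for small $\eta$.
\end{proof}

When $d\ge2$ we automatically have $H<1/2$. The path can now spread out along a space-filling curve, which is much cheaper than a straight line.

\begin{proof}[Proof of Theorem \ref{T:tail}(c)]
We take $\tau=1$, and may assume that $T$ is a multiple of $3$.

\medskip\noindent Step 1: upper bound on $\P(\cE_T)$. The covariances of $Y'$ and $Y''$ are integrable, since $H<1/2$. Apply (\ref{L2}) to each coordinate. Except with probability $e^{-cT}$, we get $\sum_{0\le j<T/3}N(Y(3j+\cdot))^2\le CT$. Then at least half of these $j$ satisfy $N(Y(3j+\cdot))\le K$, for a constant $K$. By Anderson's inequality and (F4), $\P(M([0,2],Z)>1)>0$. So for each such $j$, (F1) and Lemma \ref{L:CM} give
\[
\P\big(M([3j,3j+2],X)>1\,\big|\,Y\big)\ge c .
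\]
These events are independent given $Y$, and hence $\P(\cE_T)\le2e^{-cT}$.

\medskip\noindent Step 2: lower bound. The discrete Hilbert curve is a self-avoiding nearest-neighbour path $\varphi$ in $\mathbb Z^2\subset\R^d$, starting at $0$, with $|\varphi(i)-\varphi(j)|\le C|i-j|^{1/2}$. Interpolate it linearly on $[0,T]$ and extend it by constants. By (F6), its squared Cameron--Martin norm is at most
\[
CT\int_0^\infty\min(r^2,r)\,r^{-2-2H}dr\le CT .
\]
By Anderson's inequality and (F4), $\sup_{[0,T]}|Y|\le1$ with probability at least $e^{-CT}$. Condition on such a $Y$. For $0\le j<T$, let $B_j$ be the event that $\sup_{[j,j+1]}|Z|>K$ or $M([j,j+1],\varphi+Y+Z)>K$. If the first alternative fails, then this piece of path stays within distance $K+2$ of $\varphi(j)$. So Lemma \ref{L:reg}, with moments of order $d+1$, gives
\[
\P(B_j\,|\,Y)\le\P\big(\sup_{[0,1]}|Z|>K\big)+C/K .
\]
Each $B_j$ is conditionally independent of all but two of the others. For a large fixed $K$, (F7) shows that with probability at least $e^{-CT}$ none of them occurs. In that case each point of $\R^d$ is visited during at most $(2K+5)^2$ unit intervals, because $\varphi$ is self-avoiding. Thus $M([0,T],X+\varphi)\le K':=K(2K+5)^2$. By (F1) with $q=2$, we conclude that $\P(L^*(T)\le K')\ge e^{-CT}$. Scaling finishes the proof.
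\end{proof}

\section{Almost sure behaviour}

With $\chi$ as in (\ref{gauge}), Theorem \ref{T:tail} and scaling show that, for fixed $r>0$ and $x\to\infty$,
\begin{equation}\label{inverse}
-\log\P\big(L^*(1)\le r\chi(x)\big)\sim x/r^2\qquad\text{if }d=1 .
\end{equation}
In case (a) this uses $a_H=b_H(2-2H)^{-H-1/2}$. If $d\ge2$, the left side lies between two constant multiples of $r^{-1/(1-Hd)}x$, with constants independent of $r$. To pass to almost sure statements we need distant intervals to be nearly independent.

\begin{lemma}\label{L:mix}
Let the events $A$ and $A'$ depend on the increments of $X$ within intervals $I$ and $I'$ respectively. Suppose that the distance between these intervals is at least $\tau|I|$, where $\tau\ge1$. Then
\[
\P(A\cap A')\le\big(\P(A)\P(A')\big)^{1/(1+\rho)},\qquad\rho=\min(1,C\tau^{H-1}).
\]
\end{lemma}

\begin{proof}
We may assume that $I=[0,1]$. Let $u(X)$ and $u'(X)$ be linear combinations of increments within $I$ and $I'$. By Lemma \ref{L:split}(i), their covariance equals that of $u(Y_\tau)$ and $u'(Y_\tau)$. We have $\Var u'(Y_\tau)\le\Var u'(X)$, while Lemma \ref{L:CM} gives
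\[
\Var u(Y_\tau)\le C\,\E N(Y_\tau)^2\,\Var u(X)\le C\tau^{2H-2}\Var u(X).
\]
So all correlations between the two Gaussian spaces are at most $\rho$. Nelson's hypercontractive inequality \cite[Chapter 5]{janson} then gives $\E[FF']\le\|F\|_{1+\rho}\|F'\|_{1+\rho}$ for functions $F,F'$ of the two spaces. Apply it to the indicators of $A$ and $A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lil}]
Let $\Xi=\liminf L^*(t)/(t^{1-Hd}\chi(\log_2t))$. Below, the sign $\pm$ is $+$ for $t\to\infty$ and $-$ for $t\to0$.

Take $r<1$ if $d=1$, and $r$ small enough if $d\ge2$. For $a>1$, the probabilities of the events $L^*(t)\le rt^{1-Hd}\chi(\log_2t)$ are summable along $t=a^{\pm n}$. Since $L^*$ is nondecreasing, the Borel--Cantelli lemma and the limit $a\to1$ give $\Xi\ge r$.

Now take $r>1$ if $d=1$, and $r$ large enough if $d\ge2$. Let $t_n=n^{\pm2n}$, so that $\log_2t_n\sim\log n$, and let
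\[
A_n=\big\{M([t_n/n,t_n],X)\le rt_n^{1-Hd}\chi(\log n)\big\}.
\]
Then $\P(A_n)\ge1/n$ for $n\ge n_0$. For $n_0\le m<n$, the distance between the two time intervals is at least $n-1$ times the length of the shorter one. By Lemma \ref{L:mix},
\[
\P(A_m\cap A_n)\le\P(A_m)\P(A_n)\exp(Cn^{H-1}\log n).
\]
The last factor tends to $1$. By the Kochen--Stone lemma, infinitely many $A_n$ occur almost surely.

It remains to add the initial piece of the path. By Lemma \ref{L:reg} and the Gaussian tail of $\sup_{[0,1]}|X|$, all moments of $L^*(1)$ are finite. So, by scaling and Borel--Cantelli, $L^*(t_n/n)\le t_n^{1-Hd}n^{-(1-Hd)/2}$ for all large $n$. This is negligible, and hence $\Xi\le r$.

For $d=1$ we have shown that $\Xi=1$, which gives (a) and (b). For $d\ge2$ we have shown that $0<\Xi<\infty$. The stationary Gaussian process $e^{-Hs}X(e^s)$ has covariance tending to $0$, so it is ergodic. Since $\Xi$ is invariant under its shifts, $\Xi$ is nonrandom.
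\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mod}]
Fix $a>1$ and let $h_n=a^{-n}$. Call an interval $I$ of length $h_n$ thin if $M(I,X)\le rh_n^{1-H}\chi(\log1/h_n)$. By (\ref{inverse}), this has probability $p_n=h_n^{1/r^2+o(1)}$.

Let $r<1$. Consider the $O(1/h_n)$ intervals of length $h_n$ in $[0,2]$ which start at a multiple of $(a-1)h_n$. By Borel--Cantelli, none of them is thin when $n$ is large. Every subinterval of $[0,2]$ of length at least $ah_n$ contains one of them.

Let $r>1$. Choose $K_n=h_n^{-1+o(1)}$ intervals of length $h_n$ in $[0,1]$, separated by gaps of length $n^{3/(1-H)}h_n$. By Lemma \ref{L:mix}, any two of them are both thin with probability at most $p_n^2(1+O(n^{-2}))$. By Chebyshev's inequality, the probability that none is thin is at most $1/(K_np_n)+O(n^{-2})$, which is summable.

The infimum in the theorem, before normalisation, is nondecreasing in $h$. So the two statements give the result on letting $r\to1$ and $a\to1$.
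\end{proof}

\end{document}
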